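\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}_K}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\tabu}{\mathsf{tab}}
\newcommand{\PA}{\mathsf{PA}}

\title{Arithmetic pretoposes to which lists cannot be added}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

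\begin{abstract}
Arithmetic universes, which go back to Joyal, are pretoposes with list objects.
Maietti proved that the initial pretopos with a parameterized natural numbers object
is already an arithmetic universe.
Her work leaves open whether every such pretopos has list objects,
or at least free internal categories.
In this paper, we give a negative answer, and we show that in general lists cannot even be adjoined.
For every countable nonstandard model $K$ of Peano arithmetic,
we construct a well-pointed Boolean pretopos with stable coequalizers
whose parameterized natural numbers object is $K$,
and from which there is no structure-preserving functor to a nondegenerate arithmetic universe.
The same holds for targets that are Cartesian closed or that satisfy countable choice.
Hence, none of list types, function types, and countable choice
is conservative over the internal language of arithmetic pretoposes,
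even in the presence of classical logic and all true sentences of arithmetic.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}
\textbf{Pretoposes} are categories in which one can carry out the finitary constructions of set theory:
they have products, subsets defined by equations, disjoint unions, and quotients.
To do mathematics in a pretopos, one also needs infinite objects.
In an elementary topos a single axiom takes care of this,
because lists, and with them finitary syntax,
can be built from a natural numbers object~\cite[Section~A2.5]{Joh02}.
That construction uses exponentials, which a pretopos need not have.

As a result, there are two natural axioms of infinity for pretoposes.
The first asks for a parameterized natural numbers object,
and it gives the notion of \textbf{arithmetic pretopos}.
In such a category every endomorphism can be iterated,
and one can reason by induction.
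The second asks for a parameterized list object on every object,
and it gives the notion of \textbf{list-arithmetic pretopos}.
Since a natural number is a list over the terminal object, the second axiom implies the first.

\paragraph*{Arithmetic Universes.}
Joyal introduced \textbf{arithmetic universes} in the 1970s
for a categorical proof of G\"odel's incompleteness theorems (see~\cite{vDO20}).
He gave a construction of such categories rather than a general definition.
Maietti~\cite{Mai03,Mai10} proposed to define them as list-arithmetic pretoposes,
and this is now the standard definition~\cite{MV12,Vic19}.
One of her reasons is that every list-arithmetic pretopos has free internal categories and diagrams,
which are needed to internalize syntax.

Maietti also proved that the two axioms of infinity agree in the initial case:
the initial arithmetic pretopos is equivalent to the initial list-arithmetic pretopos.
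There every object is built from the natural numbers,
and lists of numbers can be coded as numbers.
This argument says nothing about objects that are not built from the natural numbers,
and her work leaves the following question open.

\begin{quote}
\textbf{Question 1.}
Does every arithmetic pretopos have list objects, or at least free internal categories?
\end{quote}

\paragraph*{Conservativity.}
A negative answer to Question~1 could be harmless.
A small pretopos need not have exponentials either,
but it embeds in a topos of sheaves,
and so one may use function types freely when proving statements that do not mention them.
For the internal language~\cite{Mai05,Mai10},
it thus matters more whether list types are \textbf{conservative}.
The weakest form of conservativity is that adding them preserves consistency.

\begin{quote}
\textbf{Question 2.}
Does every nondegenerate arithmetic pretopos have a functor to some nondegenerate arithmetic universe
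that preserves the pretopos structure and the natural numbers object?
\end{quote}

A positive answer to the first half of Question~1 would give a positive answer to Question~2.
Note that the functor in Question~2 is not required to be full or faithful.

\paragraph*{Triangles and Nonstandard Numbers.}
Our counterexample rests on an idea that Monk~\cite{Mon69} introduced in algebraic logic.
By Ramsey's theorem, if the edges of a sufficiently large complete graph are colored with $\nu$ colors,
then some triangle is monochromatic.
Now let $\nu$ be a nonstandard number.
From the outside there are then infinitely many colors,
and one can build a large and homogeneous graph without monochromatic triangles.

We show that first-order logic and recursion on the natural numbers are compatible with such a graph.
The reason is that a formula, and also a recursively defined function,
only handles a fixed finite number of vertices at a time.
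A list, on the other hand, can hold a nonstandard number of vertices.
The colors between these vertices can be tabulated in a single number,
and that number violates Ramsey's theorem.

\paragraph*{Contributions.}
We answer both questions negatively with one example.
An \textbf{arithmetic functor} is a pretopos functor that preserves the natural numbers object,
and the other terminology is recalled in Section~\ref{sec:pretoposes}.

\begin{thm}
\label{thm:main}
Let $K$ be a countable nonstandard model of Peano arithmetic.
There is an arithmetic pretopos $\E$ with the following properties.
\begin{enumerate}
  \item It is well-pointed and Boolean, and it has coequalizers, which are stable under pullback.
  \item The global elements of its natural numbers object $N$ are the elements of $K$,
    and the subobjects of $N^m$ are the subsets of $K^m$ that are definable in $K$ with parameters.
  \item It has an object $V$ for which there is no list object, no free monoid,
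    and no free internal category on the graph $V \rightrightarrows 1$.
  \item Let $\F : \E \to \D$ be an arithmetic functor.
    If $\D$ is an arithmetic universe, or $\D$ is Cartesian closed,
    or the natural numbers object of $\D$ is projective,
    then $\D$ is degenerate.
\end{enumerate}
\end{thm}

Since $K$ can be elementarily equivalent to the standard model,
no true axioms of arithmetic remove the obstruction.
The assumption that $K$ is nonstandard is necessary (Corollary~\ref{cor:standard}).
The obstruction is also finitary:
it consists of one object, finitely many morphisms, and finitely many coherent axioms (Definition~\ref{def:monk-object}).
Table~\ref{tab:summary} lists which features $\E$ has and which ones cannot be added to it.
Our metatheory is classical set theory.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l | l | l}
Feature & Status in $\E$ & Reference \\
\hline
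Classical first-order logic, sums, quotients & present & Proposition~\ref{prop:pretopos} \\
Recursion into every object & present & Proposition~\ref{prop:nno} \\
Stable coequalizers & present & Proposition~\ref{prop:coequalizers} \\
Free monoids and free categories & absent & Proposition~\ref{prop:no-free} \\
Lists, exponentials, countable choice & each inconsistent & Theorem~\ref{thm:obstruction}
\end{tabular}
\end{center}
\caption{The structure of $\E$}
\label{tab:summary}
\end{table}

\paragraph*{Overview.}
In Section~\ref{sec:pretoposes}, we recall arithmetic pretoposes and their internal logic.
In Section~\ref{sec:monk-objects}, we define Monk objects,
and we prove that they are incompatible with lists, exponentials, and choice.
The remaining work is to find a Monk object in a nondegenerate arithmetic pretopos.
We construct a generic colored graph over $K$ in Section~\ref{sec:graph},
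and we show that its definable relations can be iterated.
In Section~\ref{sec:interpretable}, we turn this graph into the category $\E$,
and in Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}.
Related work is discussed in Section~\ref{sec:related-work},
and Section~\ref{sec:conclusion} contains some further questions.

\section{Arithmetic Pretoposes}
\label{sec:pretoposes}
In this section, we fix our terminology and we recall the reasoning principles that we use.

A \textbf{pretopos} is a category with finite limits,
finite coproducts that are disjoint and stable under pullback,
and quotients of equivalence relations that are effective and stable under pullback.
In a pretopos, every epimorphism is the quotient of its kernel pair~\cite[Section~A1.4]{Joh02}.
A \textbf{pretopos functor} preserves finite limits, finite coproducts, and epimorphisms.
A pretopos $\C$ is \textbf{degenerate} if $0 \cong 1$,
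and it is \textbf{Boolean} if every subobject has a complement.
We call $\C$ \textbf{well-pointed} if $\Hom(1,-) : \C \to \Set$ is a pretopos functor that reflects isomorphisms.
Well-pointed pretoposes are nondegenerate.
An object is \textbf{projective} if every epimorphism onto it has a section.

\subsection{Natural Numbers and Lists}
In the absence of exponentials, recursion principles have to be stated with a parameter.
We write equations between morphisms using variables.

\begin{defi}[{\cite{Coc90,Mai10}}]
\label{def:nno}
Let $\C$ be a pretopos.
\begin{itemize}
  \item A \textbf{parameterized natural numbers object} is an object $N$
    with morphisms $0 : 1 \to N$ and $(-)+1 : N \to N$
    such that for all $b : X \to Y$ and $g : Y \to Y$
    there is a unique $f : X \times N \to Y$ with
    \[
      f(x,0) = b(x), \qquad f(x,n+1) = g(f(x,n)).
    \]
  \item A \textbf{list object} on $A$ is an object $\List(A)$
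    with morphisms $\nil : 1 \to \List(A)$ and $(-)\cdot(-) : \List(A) \times A \to \List(A)$
    such that for all $b : X \to Y$ and $g : Y \times A \to Y$
    there is a unique $f : X \times \List(A) \to Y$ with
    \[
      f(x,\nil) = b(x), \qquad f(x, l \cdot a) = g(f(x,l),a).
    \]
\end{itemize}
An \textbf{arithmetic pretopos} is a pretopos with a parameterized natural numbers object.
An \textbf{arithmetic universe} is a pretopos with a list object on every object.
A pretopos functor between arithmetic pretoposes is \textbf{arithmetic}
if it sends $N$, with its zero and successor, to a parameterized natural numbers object.
\end{defi}

In both recursion principles, the step function may also depend on the parameter and on the recursion variable.
For instance, given $b : X \to Y$ and $g : X \times N \times Y \to Y$,
recursion into $X \times N \times Y$ gives a morphism $f$ with $f(x,0) = b(x)$ and $f(x,n+1) = g(x,n,f(x,n))$.
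We use this without further mention.

\subsection{The Internal Logic}
We reason in a pretopos using \textbf{coherent logic},
whose formulas are built from equations and relations with $\top$, $\bot$, $\wedge$, $\vee$, and $\exists$.
A formula denotes a subobject of the product of the sorts of its variables,
and a sequent $\varphi \vdash \psi$ holds if the first subobject is contained in the second.
We write $\vdash \psi$ for $\top \vdash \psi$.
Coherent logic is sound for this interpretation,
and pretopos functors preserve the validity of sequents~\cite[Sections~D1.2 and~D1.3]{Joh02}.

A morphism $f$ is an epimorphism if and only if $\vdash \exists x.\, f(x) = y$,
and a pretopos is degenerate if and only if $\vdash \bot$ holds in the empty context.
An object is the coproduct of any two complementary subobjects,
so we can define morphisms by cases.

Implication and universal quantification are not available in a general pretopos.
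For this reason, we only apply induction to coherent formulas.

\begin{prop}
\label{prop:induction}
Let $\varphi(x,n)$ be a coherent formula over an arithmetic pretopos, where $x : X$ and $n : N$.
If $\vdash \varphi(x,0)$ and $\varphi(x,n) \vdash \varphi(x,n+1)$, then $\vdash \varphi(x,n)$.
\end{prop}

\begin{proof}
Let $m : P \to X \times N$ be the subobject denoted by $\varphi$.
By assumption, the morphisms $x \mapsto (x,0)$ and $(x,n) \mapsto (x,n+1)$
restrict to morphisms $X \to P$ and $P \to P$.
Recursion gives $f : X \times N \to P$.
The composite $m \circ f$ satisfies the same recursion equations as the identity,
so it is the identity.
Hence, the monomorphism $m$ is an isomorphism.
\end{proof}

\section{Monk Objects}
\label{sec:monk-objects}
Our goal in this section is to isolate a finite configuration
that no nondegenerate arithmetic universe contains.
Throughout the section, $\D$ is an arithmetic pretopos.

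\subsection{Arrays}
Lists and exponentials enter the argument in the same way,
namely by letting us store one element for each number below a given bound.
We first describe this common structure.

\begin{defi}
\label{def:order}
An \textbf{order} on $N$ is a subobject $<$ of $N \times N$ satisfying the following sequents,
where $i \le j$ abbreviates $i < j \vee i = j$.
\begin{itemize}
  \item[(O1)] $i < i \vdash \bot$;
  \item[(O2)] $i < j \wedge j < k \vdash i < k$;
  \item[(O3)] $\vdash i < j \vee j \le i$;
  \item[(O4)] $i < 0 \vdash \bot$;
  \item[(O5)] $i < j+1 \vdash i \le j$ and $i \le j \vdash i < j+1$.
\end{itemize}
\end{defi}

By (O1)--(O3), the formulas $i < j$ and $j \le i$ denote complementary subobjects.

\begin{defi}
\label{def:array}
Suppose that $N$ is equipped with an order.
An \textbf{array object} for an object $A$ is an object $S$ such that $S \to 1$ is an epimorphism,
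together with morphisms $S \times N \to A$ and $S \times N \times A \to S$,
written $s[i]$ and $s[i := a]$, that satisfy
\begin{itemize}
  \item[(A1)] $\vdash s[i := a][i] = a$;
  \item[(A2)] $j < i \vdash s[i := a][j] = s[j]$.
\end{itemize}
\end{defi}

These axioms are a weak form of McCarthy's laws for reading and writing~\cite{McC62}.
Note that no universal property is required.

\begin{prop}
\label{prop:arrays}
Suppose that $N$ is equipped with an order and that $A \to 1$ is an epimorphism.
If there is a list object on $N \times A$, or if the exponential $A^N$ exists,
then $A$ has an array object.
\end{prop}

\begin{proof}
In the first case, we take $S = A \times \List(N \times A)$
and $(a_0,l)[i := a] = (a_0, l \cdot (i,a))$.
Reading is defined by recursion on the list, with parameters $a_0$ and $j$:
\[
  (a_0,\nil)[j] = a_0,
  \qquad
  (a_0, l \cdot (i,a))[j] =
  \begin{cases}
    (a_0,l)[j] & \text{if } j < i, \\
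    a & \text{if } i \le j.
  \end{cases}
\]
In the second case, we take $S = A^N$, and reading is evaluation.
Writing is the transpose of the morphism that sends $(s,i,a,j)$
to $s[j]$ if $j < i$ and to $a$ if $i \le j$.
In both cases, (A1) and (A2) hold by definition.
There also is a morphism $A \to S$, given by the empty list or by constant functions,
so $S \to 1$ is an epimorphism.
\end{proof}

Arrays of numbers can be represented by numbers.
We make such a representation part of our data,
so that we do not have to develop any arithmetic inside $\D$.

\begin{defi}
\label{def:coding}
A \textbf{coding} in $\D$ consists of an order on $N$
and of operations that make $N$ an array object for $N$.
Given a coding and a morphism $h : X \times N \to N$,
we define its \textbf{tabulation} $\tabu_h : X \times N \to N$ by
\[
  \tabu_h(x,0) = 0, \qquad \tabu_h(x,n+1) = \tabu_h(x,n)[n := h(x,n)].
\]
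\end{defi}

\begin{prop}
\label{prop:tabulation}
We have $i < n \vdash \tabu_h(x,n)[i] = h(x,i)$.
\end{prop}

\begin{proof}
Since $i < n$ and $n \le i$ exclude each other, it suffices to prove
\[
  \vdash n \le i \ \vee\ \tabu_h(x,n)[i] = h(x,i).
\]
We apply Proposition~\ref{prop:induction} to $n$, with parameters $x$ and $i$.
We have $0 \le i$ by (O3) and (O4).
For the step, (O3) and (O5) give three cases.
If $n+1 \le i$, then there is nothing to prove.
If $i = n$, then the equation for $n+1$ is an instance of (A1).
If $i < n$, then the induction hypothesis gives the equation for $n$,
and (A2) gives the equation for $n+1$.
\end{proof}

\subsection{The Obstruction}
Now we describe the configuration that we are after.

\begin{defi}
\label{def:monk-object}
A \textbf{Monk object} in $\D$ consists of a coding, an object $V$, and morphisms
\[
  \ell : V \to N, \qquad c : V \times V \to N, \qquad \nu, \rho : 1 \to N
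\]
satisfying the following sequents.
\begin{itemize}
  \item[(M1)] $\vdash \exists x.\, \ell(x) = n$;
  \item[(M2)] $\nu < c(x,y) \vdash \bot$;
  \item[(M3)] $c(x,y) = c(x,z) \wedge c(x,y) = c(y,z) \vdash x = y$;
  \item[(M4)] $\vdash \exists i\, j\, k.\ i < \rho \wedge j < \rho \wedge k < \rho \wedge
    \bigl( \nu < m_{ij} \vee ( i < j \wedge m_{ij} = m_{ik} \wedge m_{ij} = m_{jk} ) \bigr)$.
\end{itemize}
In (M4), $m$ is a variable of sort $N$, and $m_{ij}$ abbreviates $m[i][j]$.
\end{defi}

We think of $V$ as a set of vertices, of $\ell(x)$ as the label of a vertex, and of $c(x,y)$ as the color of an edge.
Every number is a label by (M1), the colors are bounded by (M2),
and there are no monochromatic triangles by (M3).
Axiom (M4) does not mention $V$.
It is the instance of Ramsey's theorem
saying that every \emph{coded} coloring of $\rho$ points with colors at most $\nu$ has a monochromatic triangle.

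Since all axioms are coherent sequents,
\emph{arithmetic functors send Monk objects to Monk objects}.

For the remainder of this section, we fix a Monk object.
Let $\iota : N \to N$ be the tabulation of the identity of $N$.
Given a morphism $e : S \times N \to V$,
we write $\sigma_e : S \times N \to N$ for the tabulation of $\ell \circ e$.
By Proposition~\ref{prop:tabulation}, we have
\begin{equation}
\label{eq:labels}
  \sigma_e(s,n) = \iota(n) \wedge i < n \ \vdash\ \ell(e(s,i)) = i.
\end{equation}
The equation $\sigma_e(s,n) = \iota(n)$ is thus a coherent way to say that
$s$ chooses a vertex with label $i$ for each $i < n$.
We first show that there is no such choice for $n = \rho$.

\begin{prop}
\label{prop:no-choice}
For every $e : S \times N \to V$, we have $\sigma_e(s,\rho) = \iota(\rho) \vdash \bot$.
\end{prop}

\begin{proof}
We tabulate the colors, first within each row and then over all rows:
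\[
  h((s,i),j) = c(e(s,i),e(s,j)), \qquad
  r(s,i) = \tabu_h((s,i),\rho), \qquad
  \mu(s) = \tabu_r(s,\rho).
\]
Applying Proposition~\ref{prop:tabulation} twice gives
\[
  i < \rho \wedge j < \rho \ \vdash\ \mu(s)[i][j] = c(e(s,i),e(s,j)).
\]
Assume that $\sigma_e(s,\rho) = \iota(\rho)$.
We apply (M4) to $m = \mu(s)$ to obtain $i, j, k < \rho$,
and we write $x = e(s,i)$, $y = e(s,j)$, and $z = e(s,k)$.
There are two cases.
In the first case, we have $\nu < c(x,y)$, which contradicts (M2).
In the second case, we have $i < j$ and $c(x,y) = c(x,z) = c(y,z)$.
Then $x = y$ by (M3), so $i = \ell(x) = \ell(y) = j$ by~\eqref{eq:labels}.
This contradicts (O1).
\end{proof}

With arrays, however, one can make these choices one after the other.

\begin{prop}
\label{prop:finite-choice}
Let $S$ be an array object for $V$, and let $e(s,i) = s[i]$.
Then $\vdash \exists s.\, \sigma_e(s,n) = \iota(n)$.
\end{prop}

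\begin{proof}
We write $\sigma$ for $\sigma_e$.
First, we prove
\[
  \vdash n < k \ \vee\ \sigma(s[n := x],k) = \sigma(s,k)
\]
by induction on $k$, with parameters $s$, $n$, and $x$.
For $k = 0$, both sides of the equation are $0$.
For the step, we use (O3).
If $n \le k$, then $n < k+1$ by (O5).
If $k < n$, then the induction hypothesis gives the equation for $k$,
and (A2) gives $s[n := x][k] = s[k]$.
The equation for $k+1$ now follows from the definition of tabulation.
Taking $k = n$ and using (O1), we conclude that
\begin{equation}
\label{eq:frame}
  \vdash \sigma(s[n := x],n) = \sigma(s,n).
\end{equation}

Now we prove the proposition by induction on $n$.
The case $n = 0$ holds because $S \to 1$ is an epimorphism and $\sigma(s,0) = 0 = \iota(0)$.
Suppose that $\sigma(s,n) = \iota(n)$.
By (M1), there is an $x$ with $\ell(x) = n$, and we put $s' = s[n := x]$.
By~\eqref{eq:frame} and (A1),
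\[
  \sigma(s',n+1) = \sigma(s',n)[n := \ell(s'[n])] = \iota(n)[n := n] = \iota(n+1). \qedhere
\]
\end{proof}

\begin{thm}
\label{thm:obstruction}
Let $\D$ be an arithmetic pretopos with a Monk object.
If $\D$ is an arithmetic universe, or $\D$ is Cartesian closed, or $N$ is projective,
then $\D$ is degenerate.
\end{thm}

\begin{proof}
By (M1), both $\ell$ and $V \to 1$ are epimorphisms.
In the first two cases, $V$ has an array object by Proposition~\ref{prop:arrays}.
Proposition~\ref{prop:finite-choice} with $n = \rho$ and Proposition~\ref{prop:no-choice} then give $\vdash \bot$.
In the third case, let $e : N \to V$ be a section of $\ell$, and take $S = 1$.
Then $\sigma_e = \iota$, so Proposition~\ref{prop:no-choice} gives $\vdash \bot$.
\end{proof}

\section{The Generic Monk Graph}
\label{sec:graph}
Next we start the construction of a Monk object in a nondegenerate arithmetic pretopos.
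In this section, we build the underlying first-order structure,
and we prove that it supports induction and iteration.

From now on, $K$ is a countable nonstandard model of $\PA$, and $\nu \in K$ is a nonstandard element.
A subset of $K^m$ is called \textbf{arithmetical} if it is definable in $K$ with parameters.
The words ``finite'' and ``infinite'' always have their external meaning.
In particular, the set $\{ a \in K \mid 0 < a \le \nu \}$ of \textbf{colors} is infinite.

\subsection{The Construction}

\begin{defi}
\label{def:monk-graph}
A \textbf{Monk graph} is a set $G$ with functions $\ell : G \to K$ and $c : G \times G \to K$
such that for all $x, y, z \in G$
\begin{itemize}
  \item $c(x,y) = c(y,x) \le \nu$;
  \item $c(x,y) = 0$ if and only if $x = y$;
  \item if $c(x,y) = c(x,z) = c(y,z)$, then $x = y$.
\end{itemize}
A \textbf{request} in $G$ consists of a finite subset $P \subseteq G$, an element $l \in K$,
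and a function $\gamma$ from $P$ to the set of colors
such that there are no distinct $x, y \in P$ with $\gamma(x) = \gamma(y) = c(x,y)$.
A vertex $w$ \textbf{meets} this request if $\ell(w) = l$ and $c(x,w) = \gamma(x)$ for all $x \in P$.
We say that $G$ is \textbf{generic} if every request in $G$ is met by a vertex of $G$.
\end{defi}

Given the first two conditions on a Monk graph,
the third one says that no three distinct vertices form a monochromatic triangle.
Generic Monk graphs are built in the manner of Fra\"iss\'e limits~\cite[Section~7.1]{Hod93}.

\begin{problem}
\label{prob:generic}
To construct a generic Monk graph.
\end{problem}

\begin{constr}[for Problem~\ref{prob:generic}]
\label{constr:generic}
Let $G$ be a finite Monk graph, and let $(P,l,\gamma)$ be a request in $G$.
We add a new vertex $w$ with $\ell(w) = l$,
and we put $c(x,w) = c(w,x) = \gamma(x)$ for $x \in P$.
The edges between $w$ and $G \setminus P$ receive pairwise distinct colors
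that occur neither in $G$ nor among the values of $\gamma$.
This is possible, because there are infinitely many colors.
A triangle that consists of $w$ and two vertices of $P$ is not monochromatic by the definition of a request.
Every other triangle through $w$ has an edge whose color occurs on no other edge.
Hence, we get a finite Monk graph that extends $G$ and in which the request is met.

A finite Monk graph has countably many requests, because $K$ is countable,
and a request remains a request in every extension.
Starting from the empty graph,
we can thus form a chain $G_0 \subseteq G_1 \subseteq \cdots$ of finite Monk graphs
such that every request in some $G_t$ is met at a later stage.
The union of this chain is a generic Monk graph.
\qed
\end{constr}

We fix a generic Monk graph $V$.
Requests with $P = \emptyset$ show that $\ell : V \to K$ is surjective, so $V$ is infinite.

\begin{defi}
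\label{def:diagram}
The \textbf{diagram} of a tuple $v = (v_1,\dots,v_k)$ of vertices is
\[
  d(v) = \bigl( (\ell(v_i))_{i \le k},\ (c(v_i,v_j))_{i,j \le k} \bigr) \in K^{k+k^2}.
\]
An element $((l_i),(c_{ij}))$ of $K^{k+k^2}$ is called \textbf{admissible} if for all $h,i,j \le k$
\begin{itemize}
  \item[(D1)] $c_{ii} = 0$ and $c_{ij} = c_{ji} \le \nu$;
  \item[(D2)] if $c_{ij} = 0$, then $l_i = l_j$ and $c_{ih} = c_{jh}$;
  \item[(D3)] if $c_{ij} = c_{ih} = c_{jh}$, then $c_{ij} = 0$.
\end{itemize}
We write $D_k$ for the set of admissible elements,
and $\pi : D_{k+1} \to D_k$ for the map that deletes all entries involving the index $k+1$.
\end{defi}

Every diagram is admissible.
For each finite $k$, the set $D_k$ is arithmetical,
because it is defined by finitely many conditions with the parameter $\nu$.

\begin{prop}
\label{prop:extension}
Let $v \in V^k$.
\begin{enumerate}
  \item If $e \in D_{k+1}$ and $\pi(e) = d(v)$, then there is a vertex $w$ with $d(v,w) = e$.
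  \item If a vertex $w$ does not occur in $v$, then there is a vertex $w' \ne w$ with $d(v,w') = d(v,w)$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first item, write $e = ((l_i),(c_{ij}))$.
If $c_{i,k+1} = 0$ for some $i \le k$, then $w = v_i$ works by (D1) and (D2).
Otherwise, let $P = \{v_1,\dots,v_k\}$ and $\gamma(v_i) = c_{i,k+1}$.
The function $\gamma$ is well-defined by (D2), and its values are colors by (D1).
By (D3), the triple $(P,l_{k+1},\gamma)$ is a request, and we take a vertex $w$ that meets it.

For the second item, let $P = \{v_1,\dots,v_k,w\}$ and $\gamma(v_i) = c(v_i,w)$,
and let $\gamma(w)$ be a color that differs from every $\gamma(v_i)$.
Since no triangle through $w$ is monochromatic, $(P,\ell(w),\gamma)$ is a request.
A vertex $w'$ that meets it satisfies $d(v,w') = d(v,w)$,
and it differs from $w$ because $c(w,w') \ne 0$.
\end{proof}

\subsection{Definable Sets}
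Let $M$ be the two-sorted structure that consists of the model $K$, the set $V$, and the functions $\ell$ and $c$.
By \textbf{definable} we mean first-order definable in $M$ with parameters of both sorts.
The next proposition says that a formula only sees the diagram of its vertices.

\begin{prop}
\label{prop:elimination}
Let $\varphi(n,x)$ be a formula of $M$ with parameters from $K$ only,
where $n$ is a tuple of $m$ number variables and $x$ is a tuple of $k$ vertex variables.
Then there is an arithmetical set $\varphi^\flat \subseteq K^m \times K^{k+k^2}$
such that for all $n \in K^m$ and $v \in V^k$,
\[
  M \models \varphi(n,v) \quad\text{if and only if}\quad (n,d(v)) \in \varphi^\flat.
\]
\end{prop}

\begin{proof}
We use induction on $\varphi$.
The only terms of the vertex sort are variables,
and the equation $x_i = x_j$ is equivalent to $c(x_i,x_j) = 0$.
In every other atomic formula, vertex variables only occur inside the terms $\ell(x_i)$ and $c(x_i,x_j)$,
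and we replace these terms by the corresponding entries of the diagram.
The connectives and the number quantifiers are handled by the same operations on arithmetical sets.

It remains to consider $\varphi = \exists y.\, \psi(n,x,y)$, where $y$ is a vertex variable.
We define
\[
  \varphi^\flat = \{ (n,\pi(e)) \mid e \in D_{k+1} \text{ and } (n,e) \in \psi^\flat \},
\]
which is arithmetical.
If $\psi(n,v,w)$ holds, then $e = d(v,w)$ shows that $(n,d(v)) \in \varphi^\flat$.
Conversely, suppose that $e \in D_{k+1}$ satisfies $\pi(e) = d(v)$ and $(n,e) \in \psi^\flat$.
By Proposition~\ref{prop:extension}, we have $e = d(v,w)$ for some $w$,
and then $\psi(n,v,w)$ holds.
\end{proof}

\begin{cor}
\label{cor:induction}
Every definable subset of $K^m$ is arithmetical.
Hence, a definable subset of $K$ that contains $0$ and is closed under the successor is all of $K$.
\end{cor}

\begin{proof}
A definable subset has the form $\{ n \mid M \models \varphi(n,a) \}$
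for a tuple $a$ of vertices and a formula $\varphi$ with parameters from $K$.
It equals $\{ n \mid (n,d(a)) \in \varphi^\flat \}$, which is arithmetical.
The second claim follows, because $K$ satisfies the induction scheme.
\end{proof}

\subsection{Iterating Definable Relations}
To obtain a natural numbers object, we need recursion in addition to induction.
So we have to iterate a relation $n$ times, where $n \in K$ may be nonstandard.
The usual definition quantifies over paths of length $n$,
and this is not possible here, because $M$ has no sequences of vertices.
Instead, we record at each step only the diagram of the starting point together with the current point.
These diagrams are tuples of numbers, so sequences of them can be coded in $K$.

We call a finite product of copies of $K$ and $V$ a \textbf{box}.

\begin{prop}
\label{prop:iteration}
Let $B$ be a box, and let $R \subseteq B \times B$ be definable.
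Then there is a definable relation $R_n(x,y)$ between $n \in K$ and $x, y \in B$
such that for all $n \in K$ and $x, z \in B$,
\[
  R_0(x,z) \iff x = z,
  \qquad
  R_{n+1}(x,z) \iff \exists y.\, R_n(x,y) \wedge R(y,z).
\]
\end{prop}

\begin{proof}
We may assume that $B = K^m \times V^k$.
Let $a$ be the tuple of vertex parameters in a definition of $R$.
For $x = (p,v)$ and $y = (q,w)$ in $B$, we define a tuple of numbers by
\[
  t(x,y) = (p,\ q,\ d(a,v,w)).
\]
The function $t$ is definable from $a$.
Note that $t(x,y) = t(x,x)$ implies $y = x$,
because it gives $q = p$ and $c(v_i,w_i) = c(v_i,v_i) = 0$ for all $i$.

We define a relation $T$ between tuples of numbers by
\[
  T(e,e') \iff \exists x\, y\, z.\ e = t(x,y) \wedge e' = t(x,z) \wedge R(y,z).
\]
We claim that for all tuples $e$ and all $x, z \in B$,
\begin{equation}
\label{eq:lifting}
  T(e,t(x,z)) \iff \exists y.\ e = t(x,y) \wedge R(y,z).
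\end{equation}
The implication from right to left is immediate.
For the converse, write $\theta(e,x,z)$ for the right-hand side.
If $T(e,t(x,z))$ holds, then there are $x', z' \in B$ with $t(x',z') = t(x,z)$ and $\theta(e,x',z')$.
All vertex parameters of $\theta$ are among $a$.
By Proposition~\ref{prop:elimination}, the truth value of $\theta(e,x,z)$ thus only depends on $e$ and $t(x,z)$.
Hence, $\theta(e,x,z)$ holds, which proves~\eqref{eq:lifting}.

By Corollary~\ref{cor:induction}, the relation $T$ is arithmetical.
Let $T_n(e,e')$ say that there is a sequence $e_0,\dots,e_n$, coded in $K$,
with $e_0 = e$, $e_n = e'$, and $T(e_i,e_{i+1})$ for all $i < n$.
This relation between $n$, $e$, and $e'$ is arithmetical.
In a model of $\PA$, a coded sequence can be shortened or extended by one entry.
So $T_0$ is equality, and $T_{n+1}(e,e'')$ holds if and only if $T_n(e,e')$ and $T(e',e'')$ hold for some $e'$.

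Finally, we define
\[
  R_n(x,z) \iff T_n(t(x,x),t(x,z)).
\]
Then $R_0(x,z)$ says that $t(x,x) = t(x,z)$, which is equivalent to $x = z$.
Using~\eqref{eq:lifting}, we also have
\begin{align*}
  R_{n+1}(x,z)
  &\iff \exists e.\ T_n(t(x,x),e) \wedge T(e,t(x,z)) \\
  &\iff \exists y.\ T_n(t(x,x),t(x,y)) \wedge R(y,z) \\
  &\iff \exists y.\ R_n(x,y) \wedge R(y,z). \qedhere
\end{align*}
\end{proof}

\section{The Pretopos of Interpretable Sets}
\label{sec:interpretable}
Now we define the category $\E$ and we determine its structure.
It is the usual pretopos associated with a first-order structure~\cite{MR77}.
We give a concrete description, because we need it for recursion and coequalizers.

\begin{defi}
\label{def:interpretable}
An \textbf{interpretable set} is a set of the form $X/{\sim}$,
presented by a definable subset $X$ of a box and a definable equivalence relation $\sim$ on $X$.
The product of two interpretable sets is presented by the product of their presentations.
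A subset of $X/{\sim}$ is \textbf{definable} if its preimage in $X$ is,
and a function between interpretable sets is \textbf{definable} if its graph is.
We write $\E$ for the category of interpretable sets and definable functions.
\end{defi}

To quantify over an interpretable set, we quantify over representatives.
Hence, whatever is described by a first-order formula in terms of definable subsets and functions is again definable.
We write $[x]$ for the equivalence class of $x$.

\begin{prop}
\label{prop:pretopos}
The category $\E$ is a well-pointed Boolean pretopos.
The global elements of an object are its elements, and its subobjects are its definable subsets.
\end{prop}

\begin{proof}
Let $\U : \E \to \Set$ be the forgetful functor.
It reflects isomorphisms, because the graph of the inverse of a bijection is the transpose of its graph.

The one-point box, products of interpretable sets, and definable subsets of interpretable sets are interpretable.
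So is the empty set.
To form the disjoint union of $X/{\sim}$ and $X'/{\sim'}$,
we move $X$ and $X'$ into the same box by padding with the number $0$ and with a fixed vertex,
and we add one number coordinate, with value $0$ on $X$ and $1$ on $X'$.
The quotient of $X/{\sim}$ by a definable equivalence relation
is presented by $X$ and the preimage of that relation.
In each of these cases, the function that the universal property in $\Set$ induces from definable functions is definable.
Hence, $\E$ has finite limits and finite coproducts, and $\U$ preserves them.
It follows that monomorphisms are injective,
so every monomorphism is isomorphic to the inclusion of its image, which is a definable subset.
In particular, the equivalence relations in $\E$ are the definable ones,
and their quotients exist and are preserved by $\U$.

Disjointness, effectiveness, and stability each say that a certain comparison morphism is invertible.
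They hold in $\Set$, so they hold in $\E$.
Thus $\E$ is a pretopos, and $\U$ is a pretopos functor.
Definable subsets are closed under complement, so $\E$ is Boolean.
Since we allow parameters, every element of an interpretable set determines a morphism from $1$,
and thus $\U \cong \Hom(1,-)$.
\end{proof}

As a consequence, a coherent sequent holds in $\E$ if and only if it is true of the underlying sets.

\subsection{Recursion and Coequalizers}
Both of the next two propositions follow from Proposition~\ref{prop:iteration}.
All inductions in their proofs concern definable properties of elements of $K$,
so they are justified by Corollary~\ref{cor:induction}.

\begin{prop}
\label{prop:nno}
The set $K$, with its zero and successor, is a parameterized natural numbers object in $\E$.
\end{prop}

\begin{proof}
Let $b : A \to Y$ and $g : Y \to Y$ be definable,
where $Y = X/{\sim}$ and $X$ is a subset of a box $B$.
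Let $R(x,y)$ say that $x, y \in X$ and $g([x]) = [y]$,
and let $R_n$ be given by Proposition~\ref{prop:iteration}.
We prove the following two statements simultaneously by induction on $n \in K$.
\begin{enumerate}
  \item For every $x \in X$, there is a $y$ with $R_n(x,y)$.
  \item If $x \sim x'$, $R_n(x,y)$, and $R_n(x',y')$, then $y, y' \in X$ and $y \sim y'$.
\end{enumerate}
Both hold for $n = 0$, because $R_0$ is equality.
Assume them for $n$.
Given $x \in X$, take $y$ with $R_n(x,y)$.
Then $y \in X$, and every representative $z$ of $g([y])$ satisfies $R_{n+1}(x,z)$.
Next suppose that $x \sim x'$, $R_{n+1}(x,z)$, and $R_{n+1}(x',z')$.
We get $y$ and $y'$ with $R_n(x,y)$, $R(y,z)$, $R_n(x',y')$, and $R(y',z')$.
Then $z, z' \in X$ and $y \sim y'$, so $[z] = g([y]) = g([y']) = [z']$.

It follows that there is a definable function $f : A \times K \to Y$
such that $f(a,n) = [y]$ whenever $b(a) = [x]$ and $R_n(x,y)$.
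It satisfies $f(a,0) = b(a)$ and $f(a,n+1) = g(f(a,n))$.
If $f'$ is another definable function that satisfies these equations,
then $f(a,n) = f'(a,n)$ by induction on $n$.
\end{proof}

\begin{prop}
\label{prop:coequalizers}
The category $\E$ has coequalizers, and they are stable under pullback.
\end{prop}

\begin{proof}
Let $f, g : A \to Y$ be definable, where $Y = X/{\sim}$.
Let $R(x,y)$ say that $x, y \in X$
and that either $x \sim y$ or $\{[x],[y]\} = \{f(a),g(a)\}$ for some $a \in A$.
We write $x \approx y$ if $x \in X$ and $R_n(x,y)$ holds for some $n \in K$.
The relation $\approx$ is definable, it is reflexive on $X$, and it contains $R$.
Induction on $n$ shows the following.
\begin{quote}
$(\ast)$ Every definable reflexive and transitive relation on $X$ that contains $R$ also contains $\approx$.
\end{quote}
In particular, $\approx$ is a relation on $X$.
If $x \approx y$, then induction on $n$ shows that $R_n(y,z)$ implies $x \approx z$ for all $z$,
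so $\approx$ is transitive.
Since $R$ is symmetric, we can apply $(\ast)$ to the converse of $\approx$, so $\approx$ is symmetric.
Let $Q = X/{\approx}$, and let $q : Y \to Q$ be the induced surjection.
We have $q \circ f = q \circ g$.

Let $p : Z \to Q$ be any morphism.
We show that the surjection $Z \times_Q Y \to Z$ is the coequalizer of the pullbacks of $f$ and $g$ along $p$.
For $p$ the identity, this says that $q$ is the coequalizer of $f$ and $g$,
and the general case gives stability.
Let $h : Z \times_Q Y \to H$ be definable,
and suppose that $h(z,f(a)) = h(z,g(a))$ whenever $p(z) = q(f(a))$.
Fix $z \in Z$, and relate $x, y \in X$ if
\[
  q([x]) = q([y])
  \quad\text{and}\quad
  \bigl( q([x]) = p(z) \text{ implies } h(z,[x]) = h(z,[y]) \bigr).
\]
This is a definable equivalence relation that contains $R$.
By $(\ast)$, it contains $\approx$, which means that $h(z,-)$ is constant on the fiber of $q$ over $p(z)$.
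Hence, $h$ factors through a unique function $Z \to H$, and this function is definable.
\end{proof}

\subsection{Free Monoids and Free Categories}
We end this section by showing that the free structures from Question~1 do not exist in $\E$.
The point is that an element of an interpretable set can only determine a bounded number of vertices.

\begin{prop}
\label{prop:no-free}
In $\E$, there is no list object on $V$, no free monoid on $V$,
and no free internal category on the graph $V \rightrightarrows 1$.
\end{prop}

\begin{proof}
For a finite $r \ge 1$, let $W_r = 1 + V + \dots + V^r$ be the object of words of length at most $r$.
It is a monoid in $\E$: we multiply two words by concatenating them and keeping at most the first $r$ letters.
Every element of $W_r$ is a finite product of letters.
Suppose that $L$ is a list object on $V$, or a free monoid on $V$,
or the object of arrows of a free category on $V \rightrightarrows 1$.
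In each case, the universal property gives a morphism $L \to W_r$
whose image contains all finite products of letters.
So there is a definable surjection $h : L \to W_r$ for every $r$.

Write $L = X/{\sim}$, where $X$ lies in a box with $k$ factors $V$, and take $r = k+1$.
Let $H(x,u)$ be the relation between $x \in X$ and $u \in V^r$ that says $h([x]) = u$.
It is definable, and we let $a$ be the tuple of vertex parameters in a definition of it.
Since $V$ is infinite, there is a $u \in V^r$ whose entries are pairwise distinct and do not occur in $a$.
Choose $x$ with $H(x,u)$, and let $v \in V^k$ be the tuple of vertices in $x$.
Because $r > k$, some entry $u_i$ occurs neither in $a$ nor in $v$.

As $h$ is a function, $u_i$ is the only vertex $w$ that satisfies $\exists u'.\, H(x,u') \wedge u'_i = w$.
However, Proposition~\ref{prop:extension} gives a vertex $w \ne u_i$ with $d(a,v,w) = d(a,v,u_i)$,
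and by Proposition~\ref{prop:elimination} this vertex satisfies the same formula.
This is a contradiction.
\end{proof}

\section{The Failure of Conservativity}
\label{sec:main}
It remains to connect the two halves of the argument.

\begin{problem}
\label{prob:monk-object}
To construct a Monk object in $\E$.
\end{problem}

\begin{constr}[for Problem~\ref{prob:monk-object}]
\label{constr:monk-object}
By Proposition~\ref{prop:pretopos}, we can check the axioms on elements.
For the order, we take the order of $K$, which satisfies (O1)--(O5).
We let $m[i]$ be the exponent of the $i$-th prime in $m+1$,
and we let $m[i := a]$ be the number $m'$ such that $m'+1$ arises from $m+1$ by changing that exponent to $a$.
These functions are primitive recursive, and $\PA$ proves (A1) and (A2) for them.
So we have a coding.

We take $V$, $\ell$, $c$, and $\nu$ from Section~\ref{sec:graph}.
Axiom (M1) holds because $\ell$ is surjective,
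and (M2) and (M3) hold because $V$ is a Monk graph.

The finite Ramsey theorem is provable in $\PA$~\cite[Chapter~II, Section~1]{HP93}.
We use it in the following form:
for every $\nu$ there is a $\rho$ such that
for every coded function that assigns a number at most $\nu$ to each pair $i < j < \rho$,
there are $i < j < k < \rho$ whose three pairs receive the same number.
Let $\rho \in K$ be such a number for our $\nu$.
To verify (M4), let $m \in K$.
If $\nu < m[i][j]$ for some $i < j < \rho$, then the first disjunct holds, with $k = i$.
Otherwise, we apply Ramsey's theorem to the function $(i,j) \mapsto m[i][j]$, and the second disjunct holds.
\qed
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The category $\E$ is an arithmetic pretopos by Propositions~\ref{prop:pretopos} and~\ref{prop:nno}.
The first item follows from Propositions~\ref{prop:pretopos} and~\ref{prop:coequalizers}.
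The second item follows from Propositions~\ref{prop:pretopos} and~\ref{prop:nno} and Corollary~\ref{cor:induction},
and the third item is Proposition~\ref{prop:no-free}.
For the fourth item, note that $\F$ sends the Monk object of Construction~\ref{constr:monk-object} to a Monk object in $\D$.
We conclude by Theorem~\ref{thm:obstruction}.
\end{proof}

In particular, $\E$ has no arithmetic functor to a nondegenerate elementary topos,
or to a nondegenerate locally Cartesian closed pretopos.
We can also say exactly for which countable models of arithmetic such an example exists.

\begin{cor}
\label{cor:standard}
For a countable model $K$ of $\PA$, the following are equivalent.
\begin{enumerate}
  \item The model $K$ is standard.
  \item Every well-pointed arithmetic pretopos for which $\Hom(1,N)$, with its zero and successor, is isomorphic to $K$
    has an arithmetic functor to a nondegenerate arithmetic universe.
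\end{enumerate}
\end{cor}

\begin{proof}
If $K$ is standard, then $\Hom(1,-)$ is an arithmetic functor to $\Set$.
If $K$ is nonstandard, then $\E$ refutes the second statement.
\end{proof}

\begin{rem}
\label{rem:syntax}
Let us spell out what this means for the internal languages of Maietti~\cite{Mai05,Mai10}.
Definition~\ref{def:monk-object} describes a finite extension of the type theory of arithmetic pretoposes.
This extension is consistent, since $\E$ is a model of it.
The same model validates classical logic and induction for all first-order formulas,
and if $K$ is elementarily equivalent to the standard model,
then it also validates every true sentence of arithmetic.
The proofs in Section~\ref{sec:monk-objects} derive $\bot$ from this extension
as soon as one adds list types, function types, or a choice function for (M1).
\end{rem}

\section{Related Work}
\label{sec:related-work}
The closest earlier work is that of Maietti~\cite{Mai03,Mai10}.
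She proved that the categories constructed by Joyal are list-arithmetic pretoposes,
that the initial one among them is also the initial arithmetic pretopos,
and that list-arithmetic pretoposes have free internal categories and diagrams.
Theorem~\ref{thm:main} shows that list objects cannot be replaced by a natural numbers object in her definition.
Vickers~\cite[Proposition~2]{Vic19} presents arithmetic universes with stable finite colimits among the primitive structure.
By Proposition~\ref{prop:coequalizers}, the replacement is not possible in that presentation either.

Parameterized list objects were studied by Cockett~\cite{Coc90}.
Desrochers~\cite{Des25} proved that in an extensive category with finite limits and list objects,
the list functor is the polynomial functor determined by the family of finite cardinals.
In particular, lists give rise to certain exponentials.
Our array objects are a weak common consequence of lists and exponentials,
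and they are all that the contradiction needs.

For toposes as targets, G\"odel's second incompleteness theorem already gives an obstruction.
The definable sets of a model of $\PA + \neg\mathrm{Con}(\PA)$ form an arithmetic pretopos
without an arithmetic functor to a nondegenerate topos.
That argument does not bear on Question~2, because this pretopos has lists,
and it depends on a false sentence of arithmetic.
In the opposite direction, finite-type arithmetic is conservative over Heyting arithmetic,
and by Goodman's theorem this remains so with the axiom of choice (see~\cite{vdBvS18}).
Those results concern theories whose only base sort is that of the natural numbers,
whereas our example has a second base sort.

Several ingredients of our construction come from other areas.
Monk~\cite{Mon69} used colorings without monochromatic triangles
to obtain nonrepresentable cylindric algebras with a representable ultraproduct.
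Ramsey's theorem obstructs each factor, and the obstruction disappears once there are infinitely many colors.
This method is now standard in algebraic logic~\cite{HH02},
and a recent instance is~\cite[Theorem~19]{HJK19}.
We keep the nonstandard model of arithmetic as a part of the structure,
and we show that the result supports induction and recursion.
Constructing a generic graph and eliminating quantifiers by means of its extension property
are standard techniques of model theory~\cite{Hod93}.
The idea of running an iteration on the types of tuples rather than on the tuples themselves
is familiar from the study of fixed-point logics~\cite{BGK85,AV95}.
In Proposition~\ref{prop:iteration}, we apply it to iterations of nonstandard length.

\section{Conclusion}
\label{sec:conclusion}
In this paper, we compared the two axioms of infinity for pretoposes.
We showed that a Monk object makes an arithmetic pretopos degenerate
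if it has lists, exponentials, or a projective natural numbers object (Theorem~\ref{thm:obstruction}).
We also constructed a Monk object in a well-pointed Boolean arithmetic pretopos with stable coequalizers
(Construction~\ref{constr:monk-object}).
Hence, an arithmetic pretopos need not have lists or free categories,
and it need not map to any nondegenerate arithmetic universe.

Two questions remain.
First, our example depends on a failure of choice,
and we do not know whether every nondegenerate Boolean arithmetic pretopos in which all epimorphisms split
has an arithmetic functor to a nondegenerate arithmetic universe.
Second, we gave one principle that lists prove and that does not mention them,
namely that there are no Monk objects.
It would be interesting to have an explicit axiomatization of all such principles,
since that would characterize the arithmetic pretoposes that embed in an arithmetic universe.

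\end{document}
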